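# Quantal Two-Centre Coulomb Problem: Phase-Integral Quantization Conditions with a Sharp Error Bound Valid for All States

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper deals with the accuracy of phase-integral quantization for an electron bound by two fixed Coulomb centres. The conditions of Athavan, Fröman, Fröman and Lakshmanan presuppose suitably separated transition points and come without error estimates. We add one explicit supplementary quantity to their first-order conditions and prove an error bound valid for all charges, distances and quantum numbers. With $p^2=-r_{12}^2E/2$, the error in the separation constant is at most $c_0(1+p)^{2/3}$ for the $\xi$-equation and $c_0(1+p)^{4/5}$ for the $\eta$-equation, where $c_0$ is an absolute constant. Both exponents are optimal. The second can be replaced by $2/3$ for equal charges and for $m=0$. The error stays bounded unless three transition zeros approach one another. Without the new quantity it is unbounded even at fixed $p$.

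The comparison equations used in the proof are treated in the Appendix.

## 1. Introduction

An electron in the field of two fixed charges $Z_1$ and $Z_2$, a distance $r_{12}$ apart, is the basic model of a chemical bond and of slow ion–atom collisions. Its Schrödinger equation separates into two ordinary differential equations. These can be solved by infinite series and continued fractions [1,2], but closed formulas for the whole spectrum are available only in semiclassical approximations.

Such approximations were developed by Gershtein, Ponomarev and Puzynina [3], Strand and Reinhardt [4] and Pajunen [5]. Athavan, Fröman, Fröman and Lakshmanan [6] gave quantization conditions of arbitrary order for arbitrary charges. These were expressed through complete elliptic integrals and tested numerically in [7]. Their derivation allows the two zeros belonging to a barrier to coalesce, but requires the other transition points to be far apart. Hnatich *et al.* [8] later constructed WKB expansions at large distances, and Waalkens, Dullin and Richter [9] described the classical bifurcations at which transition points merge.

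Rigorous results are available for particular configurations. Olver [10] treated two coalescing turning points, Dong, Miller and Young [11] a single well, and Bonami and Karoui [12] the prolate spheroidal equation with $m=0$. Colin de Verdière and Parisse [13] and Vũ Ngọc [14] obtained quantization rules near non-degenerate singularities of smooth systems, and Colin de Verdière [15] studied the cusp. For a quartic potential with coalescing critical points, Batchelor and Li [16] bounded the error in the level count by a constant. To our knowledge no error bound covering all states of the two-centre problem has been published.

We prove such a bound here (Theorem 1). It needs no large parameter and no hypothesis on the transition points. We also show that its exponents cannot be lowered and that it is false for the first-order conditions of [6] (Theorem 2).

The quantity that we add is a Coulomb phase. The same gamma function occurs at focus-focus points in the work of Child [17] and Vũ Ngọc [14]. The use of comparison equations goes back to Langer and to Miller and Good [18], and our normal forms are instances of the versal deformations of Kostov and Lando [19]. What is new is the uniform bound and its sharpness.

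## 2. The separated equations in elliptic coordinates

We use atomic units and the notation of [6]:

$$\xi=\frac{r_1+r_2}{r_{12}},\quad \eta=\frac{r_1-r_2}{r_{12}},\quad p^2=-\tfrac12r_{12}^2E,\quad b'=r_{12}(Z_2+Z_1),\quad b=r_{12}(Z_2-Z_1).\tag{2.1}$$

Here $r_1,r_2$ are the distances from the electron to the centres, and $E<0$ is the electronic energy. We take $p>0$, number the centres so that $b\ge0$, and write $m$ for the absolute value of the magnetic quantum number. Both separated equations have the form

$$(w\psi')'+\frac{P}{w}\,\psi=0,\qquad P=wU-m^2,\tag{2.2}$$

with the following data, in which $A$ is the separation constant.

| equation | interval $I$ | left end $x_L$ | $w$ | $U$ | $\lambda$ |
|---|---|---|---|---|---|
| $x=\xi$ | $(1,\infty)$ | $1$ | $x^2-1$ | $\lambda-p^2x^2+b'x$ | $A$ |
| $x=\eta$ | $(-1,1)$ | $-1$ | $1-x^2$ | $\lambda+p^2x^2+bx$ | $-A$ |

Thus $P$ is a quartic with leading coefficient $-p^2$ and $P(\pm1)=-m^2$. The function $f=w^{1/2}\psi$ satisfies

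$$f''+Rf=0,\qquad R=(P+1)/w^2.\tag{2.3}$$

Equation (2.2) has a bounded solution on $I$ for the values $\lambda_0<\lambda_1<\cdots$ of $\lambda$, and the solution belonging to $\lambda_s$ has $s$ nodes. An energy level is a value of $p$ at which the two equations give the same $A$.

## 3. Phase-integral treatment

We write $X\lesssim Y$ when $X$ is at most a constant times $Y$, and $X\asymp Y$ when $X\lesssim Y\lesssim X$. Constants are absolute unless otherwise stated.

### 3.1 Base function and supplementary quantities

For every $m$ we use

$$Q^2=P/w^2,\qquad L(\lambda)=\int_{\{x\in I:\ P>0\}}Q\,dx.\tag{3.1}$$

This is the choice $\Lambda=m$, $C=\tilde C=0$ in [6]. Other values of $C$ and $\tilde C$ only shift $A$. We call $\pm1$ the poles and the domain of integration in (3.1) the allowed region.

If the allowed region is not empty, let $t_-$ and $t_+$ be its infimum and supremum. They are zeros of $P$, and for $m=0$ they may coincide with poles. We write

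$$P=p^2(x-t_-)(t_+-x)\,q(x),\qquad q=(x-t')(x-t'').\tag{3.2}$$

For the $\xi$-equation, $P(\pm1)=-m^2$ gives $q(1)\ge q(-1)\ge0$. When $m=0$ and $t_-=1$ one also uses that $P>0$ just to the right of $1$. Hence $t'$ and $t''$ have real parts at most $1$, and there is a single well.

Both supplementary quantities are values of the function

$$\Phi(z)=\operatorname{Im}\left[\ln\Gamma(z+\tfrac12)-z\ln z+z\right],\qquad \operatorname{Re}z\ge0.\tag{3.3}$$

By Stirling's formula, $\Phi(i\kappa)\sim1/(24\kappa)$ for large real $\kappa$, and

$$|\Phi(z)|\lesssim(1+|z|)^{-1},\qquad|\nabla\Phi(z)|\lesssim|z|^{-2}.\tag{3.4}$$

Put $U_0=U(x_L)$ and $U_1=U'(x_L)$. The new quantity is

$$\chi=\Phi\!\left(\frac m2+i\kappa\right),\quad\kappa=\frac{U_0}{\sqrt{8U_1}}\quad\text{if }U_1>0;\qquad\chi=0\quad\text{if }U_1\le0.\tag{3.5}$$

### 3.2 Quantization conditions

Each condition has the form $F_s(\lambda)=0$, with $s=0,1,2,\dots$. When the allowed region is empty we set $F_s=-(s+\frac12)\pi$.

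#### 3.2.1 Condition pertaining to the $\xi$-equation

Here $U_0=A-p^2+b'$ and $U_1=b'-2p^2$, and we define

$$F_s=L-\chi-(s+\tfrac12)\pi.\tag{3.6}$$

#### 3.2.2 Condition pertaining to the $\eta$-equation

Here $U_0=p^2-b-A$ and $U_1=b-2p^2$. We say that there is a *barrier* in two cases.

In the first case $t_-<t'\le t''<t_+$, and

$$\alpha=\int_{t_-}^{t'}Q\,dx,\qquad\beta=\int_{t''}^{t_+}Q\,dx,\qquad\pi\bar K=\int_{t'}^{t''}|Q|\,dx.\tag{3.7}$$

In the second case $t',t''=x_b\mp iy_b$ with $0<y_b\le\min(x_b-t_-,\,t_+-x_b)$, and

$$\alpha=\operatorname{Re}\int_{t_-}^{t''}Q\,dx,\qquad\beta=L-\alpha,\qquad\pi\bar K=-\int_{-y_b}^{y_b}Q(x_b+iy)\,dy.\tag{3.8}$$

The path for $\alpha$ runs along the real axis, where $Q>0$, to $x_b$ and then vertically.

In both cases we put $\tilde\phi=\Phi(i\bar K)$ and $\rho=(1+e^{-2\pi\bar K})^{-1/2}$. Without a barrier we put $\alpha=L$ and $\beta=\tilde\phi=\rho=0$. With

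$$G_s(u,v,\rho)=u+v-(s+\tfrac12)\pi-(-1)^s\arcsin[\rho\cos(u-v)]\tag{3.9}$$

we define

$$F_s=G_s\left(\alpha+\tfrac12\tilde\phi-\chi,\ \beta+\tfrac12\tilde\phi,\ \rho\right).\tag{3.10}$$

Without a barrier this reduces to (3.6). For $\chi=0$ these are the first-order forms of conditions (3.6), (3.7) and (3.11) of [6], with the branch labelled by the node number.

The function $G_s$ is non-decreasing in $u$ and in $v$, and it increases by $2t$ when both increase by $t$. For both equations,

$$|F_s-L+(s+\tfrac12)\pi|\lesssim1.\tag{3.11}$$

Since $F_s$ may jump, a *root* will mean a point every neighbourhood of which contains values $F_s\ge0$ and values $F_s\le0$. Roots exist, because $F_s$ is negative for large negative $\lambda$ and positive for large positive $\lambda$.

#### 3.2.3 Accuracy of the conditions

Let $d$ be the smallest diameter of a set of three zeros of $P$, counted with multiplicity, or $1$ if that diameter exceeds $1$. Let $\gamma=2/3$ for the $\xi$-equation, and also for the $\eta$-equation when $b=0$ or $m=0$. Otherwise let $\gamma=4/5$.

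**Theorem 1.** *There is an absolute constant $c_0$ such that, for all $p$, $b$, $b'$, $m$, $s$ and $\lambda$,*

$$F_s(\lambda)\ge0\ \Rightarrow\ \lambda_s\le\lambda+\Delta,\qquad F_s(\lambda)\le0\ \Rightarrow\ \lambda_s\ge\lambda-\Delta,\tag{3.12}$$

*where*

$$\Delta=c_0\min\left\{(1+p)^\gamma,\ d^{-3}\right\}.\tag{3.13}$$

*In particular, every root of $F_s$ lies within $\Delta$ of the exact value $\lambda_s$.*

**Theorem 2.**

*(i) Omit $\chi$ from (3.6), and let $m=0$ and $b'\ge4p^2$. For large $b'$ there is an $s$ for which the error of the root is $\gtrsim\sqrt{b'}/\ln b'$.*

*(ii) Along a suitable sequence of parameters with $p\to\infty$, a root of (3.6) has an error $\gtrsim p^{2/3}$.*

*(iii) Along a suitable sequence with $p\to\infty$ and without a barrier, a root of (3.10) has an error $\gtrsim p^{4/5}$. This remains true if $L$ is replaced by the phase integral of any fixed higher order.*

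### 3.3 Derivation of the error bound

If the allowed region is empty, then $F_s<0$ and $\lambda\le\lambda_0$, so (3.12) holds. Assume from now on that it is not empty.

For $x$ in the closure of $I$, let $h(x)$ be the smaller of $|x|+1$ and the distance from $x$ to the third nearest zero of $P$. Put

$$M(x)=\max_{|z-x|\le h(x)}|P(z)|,\qquad\omega=w+h,\qquad D=hM^{1/2}/\omega,\tag{3.14}$$

with $D=0$ if $h=0$. The quantity $D$ measures the phase integral on the scale $h$.

The function $h$ is Lipschitz with constant $1$. For the $\xi$-equation $h\ge x-1$, so that $h\asymp x$ and $\omega/h^2\le4$ for $x\ge2$. We shall often use that enlarging a disc by a bounded factor increases the maximum of $|P|$ by a bounded factor.

#### 3.3.1 At most two coalescing zeros

**Proposition.** *There are absolute constants $D_0$ and $c_1$ such that, if $D\ge D_0$ on $[t_-,t_+]$, then (3.12) holds with $\Delta=c_1\Omega$, where $\Omega=\max_{[t_-,t_+]}\omega/h^2$.*

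*Proof.* Otherwise there is a sequence of parameters with $\min D\to\infty$ along which the required value of $c_1$ tends to infinity. We find a subsequence on which a fixed $c_1$ suffices. In this proof implied constants may depend on the sequence, but not on the number $N$ introduced below.

*Step 1: windows.* The *anchors* are $t_-$, $t_+$, and those of $\operatorname{Re}t'$, $\operatorname{Re}t''$ that lie in $[t_-,t_+]$. We may assume that, for every anchor $x$ and every zero or pole $t$, the ratio $|t-x|/h(x)$ either tends to $0$ or is bounded below. The points $t$ of the first kind form the *cluster* of $x$.

A cluster contains at most two zeros and at most one pole. Two clusters are equal or disjoint. A cluster containing a pole also contains the nearer of $t_\pm$.

Consider a non-empty cluster with $n$ zeros and $j$ poles. Let $x_c$ be its pole if $j=1$, and its anchor otherwise. Put $y=\pm(x-x_c)/\ell$, where $\ell=\epsilon h$ and $\epsilon$ is small and fixed. We orient $y$ into $I$ at a pole, and towards the allowed side at a single zero. Factorizing $P$ and $w$ gives, for $|y|<1$,

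$$Q^2dx^2=\pm B^2y^{-2j}\,\Pi(y)\,dy^2,\qquad\Pi=y^n+O(\epsilon),\tag{3.15}$$

with $B$ comparable to the value of $D$ at the anchor. Lemma A1 supplies a variable $z$ in which $Q^2$ takes one of the six forms (a)–(f) listed in the Appendix. The *window* is the part of $I$ where $|z|\le\frac12$. For small $\epsilon$ the windows are disjoint.

By (3.2), a cluster of type (d) consists of $t'$ and $t''$ and forms a barrier. A window of type (e) or (f) contains an entire well.

At the left end,

$$P(x_L+y)=-m^2+2U_0y+(2U_1\pm U_0)y^2+\cdots.\tag{3.16}$$

For type (c) this implies $m^2+|U_0|h=o(M)$ and $U_1h^2\asymp M$, so $U_1>0$. At $\eta=1$ the analogue of $U_1$ is $-b-2p^2<0$. Type (c) therefore occurs only at $x_L$.

A point of $[t_-,t_+]$ within $o(h)$ of a zero or pole is within $o(h)$ of an anchor with non-empty cluster. Outside the windows, all zeros and poles are therefore at a distance $\gtrsim h$, and

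$$w^{-2}+Q^{1/2}(Q^{-1/2})''=O(h^{-2}).\tag{3.17}$$

*Step 2: comparison.* Consider the exact equation at $\mu=\lambda\pm c_1\Omega$, while keeping the base function belonging to $\lambda$. Upper signs refer to the first implication in (3.12), and lower signs to the second.

The shift adds $\pm c_1\Omega/w$ to $R$. For large $c_1$, (3.17) shows that the function $\varepsilon$ in (A1) satisfies $\pm\varepsilon\ge0$ in the allowed region outside the windows.

In a window, the coefficient of the equation transformed to the variable $z$ is

$$\hat Q^2+\frac{x_z^2}{w^2}+\tfrac12\{x,z\}\pm c_1\Omega\,\frac{x_z^2}{w},$$

where $\{x,z\}$ is the Schwarzian derivative. The second and third terms add up to $j/(4z^2)+O(z^{-j})$, and $\Omega x_z^2/w\gtrsim z^{-j}$. Given any large $N$, we can thus fix $c_1$ so that Lemma A2 applies in every window.

Let $J$ be the union of the allowed region and the windows. At the ends of $J$ inside $I$, impose $\psi=0$ for the upper sign and $\psi'=0$ for the lower sign. By the min–max principle, the first choice can only decrease the number of eigenvalues not exceeding $\mu$. The second can only increase the number below $\mu$, since $P\le0$ on the rest of $I$.

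Let $B_1$ be the smallest $B$ among the clusters containing $t_-$ or a barrier zero $t'$. Define $B_2$ likewise with $t_+$ and $t''$. Put $\delta_i=cN/B_i$, with a suitable $c>0$. We claim that

$$\pm\,G_s(\hat u\pm\delta_1,\ \hat v\pm\delta_2,\ \hat\rho)\ge0\quad\Rightarrow\quad\pm(\mu-\lambda_s)\ge0.\tag{3.18}$$

Here $\hat u,\hat v,\hat\rho$ are the arguments in (3.10), with two changes:

- $\chi$ is replaced by the quantity $\hat\chi$ of (A5), which is zero unless there is a window of type (c).
- If there is a barrier but no window of type (d), then $(\tilde\phi,\rho)$ is replaced by $(0,1)$ for real $t',t''$ and by $(0,0)$ for complex $t',t''$.

To prove (3.18), carry the phase angles from window to window by means of (A2) and $\pm\varepsilon\ge0$. If $J$ is one interval without a window of type (d), the claim follows from Lemma A2(i) or (ii). If there is such a window, it follows from Lemma A2(i),(iii) and Section A.4. The window's $\bar K$ is that of (3.7) or (3.8), since $Q\,dx$ is preserved.

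If $J$ consists of two intervals, we add their level counts. This gives (3.18) because the curve $G_s(u,v,1)=0$ is the staircase $\cos u\cos v=0$, $s\pi\le u+v\le(s+1)\pi$. Across it the total count passes from at most $s$ to at least $s+1$.

*Step 3: removal of the hats.* We show that the two changes are absorbed by $\delta_1$ and $\delta_2$ when $N$ is large. The monotonicity properties of $G_s$ then turn (3.18) into (3.12).

For a real barrier without a window of type (d), the barrier contains a forbidden edge of the window at $t'$ and one of the window at $t''$. Hence $\bar K\gtrsim\max(B_1,B_2)$. Both $\tilde\phi$ and the change in the arcsine, which is at most $\arccos\rho\le e^{-\pi\bar K}$, are $O(1/\bar K)$.

For a complex barrier without such a window, $h(x_b)=\min|x_b-t_\pm|\asymp y_b$. On the segment in (3.8),

$$Q=p\sqrt{y_b^2-y^2}\;\frac{\sqrt{(x-t_-)(t_+-x)}}{1-x^2}.$$

The last factor has argument at most $\pi/4$ in absolute value, and its modulus is comparable to its value at $x_b$. Therefore $-\bar K\asymp D(x_b)\asymp D(t)$, where $t$ is the nearer of $t_\pm$. So $\tilde\phi$ and $\rho$ are $O(1/B_1+1/B_2)$. This suffices, because $G_s(u,v,0)$ depends only on $u+v$.

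It remains to prove that $\chi-\hat\chi=O(1/D(t_-))$. Both vanish if $U_1\le0$, so let $U_1>0$.

Suppose first that there is no window of type (c). Write $h_L=h(x_L)$ and $M_L=M(x_L)$. Then $D(t_-)\lesssim M_L^{1/2}$. Indeed, $t_-$ is among the three zeros nearest to $x_L$. If $t_--x_L\le2$, this gives $t_--x_L\le h_L$ and hence $M(t_-)\lesssim M_L$. If $t_->3$, then (3.2) gives $M(t_-)\lesssim t_-^2M_L$, while $h/\omega\asymp1/t_-$.

If $m^2+|U_0|h_L=o(M_L)$ held on a subsequence, then $P(x_L+h_Ly)/M_L$ would have a non-zero limit vanishing to order exactly two at $y=0$. By (3.16) its quadratic coefficient would be positive, and the window at $t_-$ would be of type (c). Hence $m^2+|U_0|h_L\gtrsim M_L$. Cauchy's inequality gives $U_1h_L^2\lesssim M_L$, so $m+|\kappa|\gtrsim M_L^{1/2}$. Now (3.4) gives the required bound on $\chi$.

Suppose finally that there is a window of type (c), so that $m$ and $\kappa$ are $o(B)$. Write

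$$Q^2=H+\frac{U_0}{w}-\frac{m^2}{w^2},\qquad H=\frac{U-U_0}{w}.$$

In $|x-x_L|\le\ell/2$ the function $H$ is analytic, with $|H|\asymp B^2/\ell^2$ and $H(x_L)=U_1/2$. Expanding the square root on the boundary circle, we get

$$\hat\kappa=\frac1{2\pi i}\oint Q\,dx=\operatorname*{Res}_{x_L}\frac{U_0}{2w\sqrt H}+O\!\left(\frac{m^2+\kappa^2}B\right)=\kappa+O\!\left(\frac{m^2+\kappa^2}B\right).$$

The gradient bound in (3.4) gives $\chi-\hat\chi=O(1/B)$. ∎

#### 3.3.2 Arbitrary configurations

Where three zeros coalesce, the error in the phase is not small. However, $L$ then varies so rapidly with $\lambda$ that a bounded phase error does little harm.

Put $T=(1+p)^\gamma$. Call $\lambda$ *exceptional* if $D<D_0$ or $\omega/h^2>30T$ at some point $x\in[t_-,t_+]$. For all other $\lambda$, the Proposition gives (3.12) with $\Delta=30c_1T$.

*Step 1: a disc on which $P$ is small.* For exceptional $\lambda$ we find $\ell>0$, with $h(x)\le\ell\le|x|+1$, such that $\omega_\ell=w(x)+\ell$ and $M_\ell=\max_{|z-x|\le\ell}|P|$ satisfy

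$$\omega_\ell\le30T\ell^2,\qquad M_\ell\lesssim T\omega_\ell.\tag{3.19}$$

If $h>0$ and $\omega/h^2\le30T$, then $D<D_0$, and $\ell=h$ will do.

Otherwise $|x|<2$. Choose $\ell>h$ with $\omega_\ell=30T\ell^2$. Then $\ell\le\frac13$, and the disc contains three zeros. Write $P=-p^2(z-t)\,\Pi_3(z)$, where $\Pi_3$ is the monic cubic with these zeros. From $P(1)=P(-1)$ we get

$$t=\frac{\Pi_3(1)+\Pi_3(-1)}{2+2e_2},$$

where $e_2$ is the second elementary symmetric function of the three zeros. Since $\operatorname{Re}e_2\ge3x^2-6|x|\ell-3\ell^2\ge-\frac23$, the zero $t$ is bounded. Hence $M_\ell\lesssim p^2\ell^3$.

The second inequality in (3.19) now reads $M_\ell\lesssim T^2\ell^2$. We check it in each case.

- If $\gamma=4/5$, then $\ell\lesssim T^{-1/2}$ and $p^2\le T^{5/2}$.
- For the $\xi$-equation, and for $m=0$ (when the poles are zeros of $P$), we have $w(x)\lesssim h$. Then $\ell\lesssim T^{-1}$, and $p^2\le T^3$.
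- For the $\eta$-equation with $b=0$, the zeros come in opposite pairs, and any three contain a pair. So all four lie within $3\ell$ of $x$. Then $M_\ell\lesssim p^2\ell^4$, with $\ell^2\lesssim T^{-1}$ and $p^2\le T^3$.

*Step 2: the exceptional set has measure $O(T)$.* Suppose a pole lies within $10^4\ell$ of $x$. If $|x|\le2$, then $\omega_\ell\lesssim\ell$, and at that pole $2|U|=|P'|\lesssim M_\ell/\ell\lesssim T$. If $x>2$, then $\ell\asymp x$ and $M_\ell\lesssim Tx^2$. The three highest coefficients of $P$ are then $O(T)$, and so is $U(1)$. In both cases $\lambda$ is within $O(T)$ of one of two numbers that do not depend on $\lambda$.

If both poles are farther away, the disc contains three zeros. One of the circles about $x$ with radius $10\ell$ or $10^3\ell$ encloses at least three zeros and has all remaining zeros and poles at least ten radii from $x$. Put $W=P/w$. On that circle

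$$\operatorname{Re}\,\frac{(z-x)W'(z)}{W(z)}\ge\frac32-\frac39>0.$$

By the argument principle, $W'$ has a zero $z_*$ inside the circle, and $|W(z_*)|\lesssim T$ by (3.19). Now $W-\lambda$ does not depend on $\lambda$, and $W'$ has at most five zeros. Thus $\lambda$ is within $O(T)$ of one of five further fixed numbers.

*Step 3: growth of $L$.* If a real quartic is bounded by $M_*$ on a disc of radius $\ell$ with real centre $x$, then

$$\int P^{-1/2}dz\gtrsim\ell M_*^{-1/2}\tag{3.20}$$

between any two consecutive real zeros between which it is positive. To see this, put $z=x+\ell\tan\varphi$. The integral becomes $\ell M_*^{-1/2}\int\Xi^{-1/2}d\varphi$, where $\Xi=P\cos^4\varphi/M_*$ is a trigonometric polynomial with bounded coefficients. Between its zeros $\varphi_1$ and $\varphi_2$ we have $\Xi\lesssim(\varphi-\varphi_1)(\varphi_2-\varphi)$, which proves (3.20).

Let $\lambda$ be exceptional, $N\ge1$ and $|\mu-\lambda|\le2NT$. The quartic belonging to $\mu$ is $P+(\mu-\lambda)w$, which is $O(NT\omega_\ell)$ on the disc of Step 1. Whenever $\mu$ has an allowed region, (3.19) and (3.20) give

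$$L'(\mu)=\tfrac12\int P^{-1/2}dx\gtrsim N^{-1/2}T^{-1}.\tag{3.21}$$

*Step 4: conclusion.* Fix a large absolute $N$, and let $\lambda$ be exceptional with $F_s(\lambda)\ge0$. By Step 2 there is a non-exceptional $\mu\in[\lambda+NT,\lambda+2NT]$. By (3.21), $L(\mu)-L(\lambda)\gtrsim N^{1/2}$. So (3.11) gives $F_s(\mu)\ge0$, and

$$\lambda_s\le\lambda+(2N+30c_1)T.$$

If $F_s(\lambda)\le0$, choose $\mu$ in $[\lambda-2NT,\lambda-NT]$ instead. If $\mu$ has no allowed region, then $\lambda_s\ge\mu$. Otherwise the same argument applies. This proves (3.12) with $\Delta=O(T)$ for every $\lambda$.

Finally, $h\ge d/2$, so $\Omega\lesssim d^{-2}$. If $D\ge D_0$ throughout $[t_-,t_+]$, the Proposition gives $\Delta=O(d^{-2})$. If $D<D_0$ somewhere, then $M\ge p^2h^4$ gives $p\lesssim\omega/h^3\lesssim d^{-3}$, so $T\lesssim d^{-3}$. This proves Theorem 1. ∎

### 3.4 Sharpness of the error bound

We now prove Theorem 2.

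#### 3.4.1 The conditions without $\chi$

Let $\kappa$ range over a fixed compact interval of positive numbers on which $\Phi(i\kappa)>0$. With $y=\xi-1$ we have $U=p^2(y+y_0)(Y-y)$, where $Y\ge2$, $p^2Y\asymp b'$ and $y_0\asymp b'^{-1/2}$. Hence $d=1$, and

$$L'(\lambda)=\frac12\int_0^Y\frac{dy}{\sqrt{y(y+2)U}}\asymp\frac{\ln b'}{\sqrt{b'}}.$$

As $\kappa$ crosses the interval, $\lambda$ changes by an amount $\asymp\sqrt{b'}$, and $L$ by an amount $\asymp\ln b'$. So, for some $s$, (3.6) has a root in the middle third of the interval. By Theorem 1 that root is within $c_0$ of $\lambda_s$. Omitting $\chi$ moves it by an amount $\asymp\sqrt{b'}/\ln b'$, which proves (i).

#### 3.4.2 The exponent 2/3

Take $m=s=0$ and $b'=2p^2$, so that $\chi=0$. Put $\xi-1=\frac12(2/p)^{2/3}r^2$ and $U_0=(p/2)^{2/3}e$. As $p\to\infty$, the root of (3.6) tends to the solution of

$$e^{3/4}\int_0^1\sqrt{1-t^4}\,dt=\frac\pi2.$$

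The integral equals $\Gamma(\frac14)\Gamma(\frac32)/[4\Gamma(\frac74)]=0.8740\ldots$, so the limit is less than $2.19$.

Since $w\ge2(\xi-1)$, the exact value of $e$ is at least the lowest eigenvalue $e_0$ of $-\nabla^2+r^4$ on radial functions in the plane. The inequality $r^4\ge4r^2-4$ shows that the second radial eigenvalue is at least $8$.

The trial function $\exp(-ar^2/2)$ with $a^3=4$ has mean energy $3a/2$ and energy variance $1/a$. Temple's inequality [20] then gives

$$e_0\ge\frac{3a}2-\frac{1/a}{8-3a/2}>2.26.$$

This proves (ii).

#### 3.4.3 The exponent 4/5

For $-1<x_0<0$ put

$$P_*=p^2(\eta-x_0)^3(t-\eta),\qquad t=-\frac{3x_0+x_0^3}{1+3x_0^2}\in(0,1).$$

Then $P_*(1)=P_*(-1)<0$. Given $m$, choose $p$ so that this value is $-m^2$. Then $P_*$ belongs to an $\eta$-equation with $b>0$ and some $\lambda=\lambda_*$.

The ratio $L(\lambda_*)/m$ is a positive continuous function of $x_0$ alone, and it tends to $0$ as $x_0\to0$. For large $m$ we can therefore give $L(\lambda_*)$ any value modulo $\pi$, with $x_0$ in a fixed compact interval. In particular $p\asymp m$.

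Put

$$k=\frac{p^2(t-x_0)}{w(x_0)^2},\qquad z=k^{1/5}(\eta-x_0),\qquad\lambda=\lambda_*-w(x_0)k^{2/5}a,$$

with $a$ in a compact subset of $(0,\infty)$. As $m\to\infty$, equation (2.3) tends to

$$f''+(z^3-a)f=0.\tag{3.22}$$

The complex zeros have real parts less than $t_-$, so there is no barrier. Also $\chi=O(1/m)$. By dominated convergence,

$$F_s=L(\lambda_*)+g(a)-(s+\tfrac12)\pi+o(1),\qquad g(a)=-a^{5/6}\int_0^\infty\left[z^{3/2}-(z^3-1)_+^{1/2}\right]dz.$$

The contour integral of order $2n+1$, with $n\ge1$, has a rescaled integrand $O(|z|^{3/2-5n})$. It converges in the same way, to a multiple of $a^{5(1-2n)/6}$. In higher orders such terms are added to $g$. In every order, $g$ is analytic on $(0,\infty)$ and fails to be Lipschitz on $(0,1)$.

The exact solution $\psi$ that is regular at $-1$ is positive and increasing up to $t_-$. After normalization it therefore tends to the solution of (3.22) that decays at $-\infty$. Let $\theta$ be the phase angle of that solution, and put

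$$\Theta(a)=\lim_{z\to\infty}\left(\theta-\tfrac25z^{5/2}\right).$$

From $z=z_0$ to a fixed interior point of the well, the last term in (A2) contributes $O(z_0^{-5/2})$. The simple zero $t_+$ contributes $\pi/4+o(1)$. Hence the exact angles satisfy

$$\theta_-+\theta_+=L(\lambda_*)+\Theta(a)+\frac\pi4+o(1).$$

Normalize the solution of (3.22) so that $z^{3/2}f^2+z^{-3/2}f'^2\to1$. The Wronskian identity then gives $\Theta'(a)=-\int f^2dz$. This is locally bounded for all real $a$, since $f^2=O(z^{-3/2})$. Thus $\Theta$ is Lipschitz on $[0,1]$, whereas $g$ is not.

There is consequently an $a_1>0$ with $g'(a_1)\ne0$ and $\Theta(a_1)-\pi/4\ne g(a_1)$. Choose $x_0$ and $s$ so that $L(\lambda_*)+g(a_1)=(s+\frac12)\pi$. Then $F_s$ has a root with $a\to a_1$. But $\theta_-+\theta_+\ne(s+1)\pi$ on a fixed neighbourhood of $a_1$. The distance from this root to $\lambda_s$ is therefore $\gtrsim k^{2/5}\asymp p^{4/5}$. This proves (iii). ∎

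### 3.5 Comments on the quantization conditions

Theorem 1 also controls the energy curves. Let $Z_2\ge Z_1>0$, and let $\gamma$ be the exponent for the $\eta$-equation. Suppose $(p,A)$ satisfies both conditions at a distance $r_{12}>c_0(1+p)^\gamma/Z_1$. Then the exact level with the same quantum numbers takes this value of $p$ at a distance $r'_{12}$ with

$$|r'_{12}-r_{12}|\le c_0(1+p)^\gamma/Z_1.\tag{3.23}$$

Indeed, the sum of the two exact eigenvalues $\lambda$ is at most $2c_0(1+p)^\gamma$ in absolute value. At fixed $p$ its derivative with respect to $r_{12}$ is

$$-(Z_2+Z_1)\langle\xi\rangle-(Z_2-Z_1)\langle\eta\rangle\le-2Z_1,$$

so the sum vanishes within the stated distance.

Let $n^*=b'/(2p)$ be the effective principal quantum number. For a fixed charge ratio and $p\ge1$, the relative displacement in (3.23) is $O(p^{-1/5}/n^*)$, and for equal charges it is $O(p^{-1/3}/n^*)$. Neighbouring hydrogenic shells are displaced by the relative amount $1/n^*$. The error is thus a vanishing fraction of that separation as $p\to\infty$, uniformly over all states.

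In [6] the parameters $C$ and $\tilde C$ are adjusted so that the first and third orders agree. Theorem 1 shows that, once $\chi$ is included, values of size at most $c_0(1+p)^\gamma$ make the first-order conditions exact. By Theorem 2(i), no bound in terms of $p$ alone is possible without $\chi$.

The Proposition was proved by a compactness argument, so we have not obtained a numerical value for $c_0$.

## Appendix: Comparison equations

### A.1 Phase angles

In an allowed region put $\zeta=\int Q\,dx$ and $\varphi=Q^{1/2}f$. Equation (2.3) becomes

$$\varphi_{\zeta\zeta}+(1+\varepsilon)\varphi=0,\qquad Q^2\varepsilon=R-Q^2+Q^{1/2}(Q^{-1/2})''.\tag{A1}$$

The Prüfer angle, defined by $\cot\theta=\varphi_\zeta/\varphi$, satisfies

$$d\theta/d\zeta=1+\varepsilon\sin^2\theta.\tag{A2}$$

It is unaffected by a Liouville transformation that preserves $Q\,dx$.

Let $\theta_-$ belong to the solution satisfying the left boundary condition. We fix its branch by requiring it to equal $k\pi$ at the $k$th interior zero from the left. Define $\theta_+$ in the same way from the right.

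By Sturm's theory both angles increase with $R$. If the equation is taken at the parameter value $\mu$, then $\theta_-+\theta_+-(s+1)\pi$ has the sign of $\mu-\lambda_s$.

### A.2 Normal forms

**Lemma A1.** *Let $n\in\{1,2\}$ and $j\in\{0,1\}$. Let $\Pi$ be analytic in $|y|<1$, real on the real axis, and within $\epsilon$ of $y^n$. For small $\epsilon$ there are a real analytic map $z=y+O(\epsilon)$, with $z'=1+O(\epsilon)$, and a real polynomial $\hat\Pi$ such that*

$$y^{-2j}\,\Pi(y)\,dy^2=z^{-2j}\,\hat\Pi(z)\,dz^2.$$

*The polynomial $\hat\Pi-z^n$ has degree at most $n+j-2$ and coefficients $O(\epsilon)$. If $j=1$, then $z(0)=0$ and $\hat\Pi(0)=\Pi(0)$.*

*Proof.* Let $z$ range over the Banach space of real analytic functions with bounded derivative in the disc, vanishing at $0$ if $j=1$. The map

$$(z,\hat\Pi)\mapsto z'^2(y/z)^{2j}\,\hat\Pi(z)$$

into the bounded analytic functions is smooth near $(y,z^n)$. Its derivative there is

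$$(v,\varpi)\mapsto y^{n-1}[2yv'+(n-2j)v]+\varpi(y).$$

Every bounded analytic function can be written uniquely as $\varpi+y^{n-1}k$, with $\deg\varpi\le n+j-2$, with $k$ bounded, and with $k(0)=0$ if $j=1$. The equation $2yv'+(n-2j)v=k$ has the unique admissible solution

$$v(y)=\tfrac12\int_0^1k(ty)\,t^{n/2-j-1}dt,$$

and the equation itself shows that $v'$ is bounded. The derivative is thus invertible, and the inverse function theorem applies. ∎

The comparison equation of a window is

$$\hat f''+\left(\hat Q^2+\frac j{4z^2}\right)\hat f=0,\tag{A3}$$

with $\hat Q^2$ as follows.

| type | $j$ | $\hat Q^2/B^2$ | equation |
|---|---|---|---|
| (a) | 0 | $z$ | Airy |
| (b) | 1 | $(z+a_0)/z^2$ | Bessel |
| (c) | 1 | $(z^2+a_1z+a_0)/z^2$ | Coulomb scattering |
| (d) | 0 | $z^2+a_0$ | parabolic barrier |
| (e) | 0 | $-(z^2+a_0)$ | harmonic well |
| (f) | 1 | $-(z^2+a_1z+a_0)/z^2$ | Coulomb well |

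For $j=1$ the coefficient of $z^{-2}$ in $\hat Q^2$ is $-m^2/4$.

### A.3 Connection formulas at the end of a well

We use the classical asymptotics of the Airy, Bessel and Coulomb functions [21]. For $l>-1$, the solution of

$$F''+\left[1-\frac{2\sigma}r-\frac{l(l+1)}{r^2}\right]F=0$$

that behaves like $r^{l+1}$ at the origin has the phase

$$r-\sigma\ln2r-\tfrac12l\pi+\arg\Gamma(l+1+i\sigma)+o(1),\qquad r\to\infty.\tag{A4}$$

The branch is fixed by continuity from $l=\sigma=0$.

Let $S$ be the integral of $\hat Q$ from the end of the allowed region. For types (a)–(c), the decaying or regular solution has

$$\theta=S+\frac\pi4-\hat\chi+o(1),\qquad z\to\infty.\tag{A5}$$

For (a) and (b), $\hat\chi=0$. For (c), put $r=Bz$, $\hat\kappa=Ba_1/2$ and $\tau=m/2+i\hat\kappa$. Direct integration gives

$$S=r+\hat\kappa\ln2r-\operatorname{Im}(\tau\ln\tau-\tau)-\frac{m\pi}4+o(1).$$

Comparison with (A4), for $l=(m-1)/2$ and $\sigma=-\hat\kappa$, gives $\hat\chi=\Phi(\tau)$.

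### A.4 Connection formula for a barrier

After scaling, type (d) is $\hat f''+(z^2-2\bar K)\hat f=0$. Its even and odd solutions are $z^{-1/2}F$, with $r=z^2/2$, $\sigma=\bar K/2$ and $l=-\frac34$ and $-\frac14$, respectively.

Put $S=|\operatorname{Re}\int_0^z\hat Q\,dz|$. By (A4) and the duplication and reflection formulas for $\Gamma$, the phases of these two solutions are

$$S+\frac\pi4+\frac{\tilde\phi}2\pm\frac12\arccos\rho+o(1).$$

For a general real solution, write $\theta$ on the far right, and $\pi-\theta$ on the far left, as $S+\pi/4+\tilde\phi/2+\vartheta_\pm+o(1)$. Superposition gives

$$\tan\vartheta_+\tan\vartheta_-=\tan^2\left(\tfrac12\arccos\rho\right).$$

The branch through the even solution is

$$\vartheta_++\vartheta_--\arccos[\rho\cos(\vartheta_+-\vartheta_-)]=0.\tag{A6}$$

The left-hand side is increasing in both variables.

Suppose that, asymptotically, $\theta_-=u-\tilde\phi/2-S+\pi/4$ on the left and $\theta_+=v-\tilde\phi/2-S+\pi/4$ on the right. Then $\vartheta_-=\pi/2-u$, and on the right $\theta_-+\theta_+=\vartheta_++v+\pi/2$. Inserting $\vartheta_+=(s+\frac12)\pi-v$ into (A6) shows that $\theta_-+\theta_+-(s+1)\pi$ has the sign of $G_s(u,v,\rho)$.

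### A.5 Inequalities in a window

**Lemma A2.** *Fix a large $N$ and let $B\to\infty$. Suppose the coefficient of an equation in a window exceeds that of (A3) (upper sign), or falls short of it (lower sign), by at least $Nz^{-j}$. At a pole impose regularity. At a forbidden edge impose $\hat f=0$ (upper sign) or a condition $\hat f'/\hat f=O(1)$ (lower sign). Then, with $c>0$ independent of $N$ and $B$:*

*(i) For types (a)–(c), $\pm(\theta-S-\pi/4+\hat\chi)\ge cN/B$ at the allowed edge.*

*(ii) For types (e) and (f), let $\alpha$ be the phase integral of the well. With the upper sign, the number of levels at or below the given parameter value is at least the number of $k\ge0$ with $(k+\frac12)\pi\le\alpha+cN/B$. With the lower sign, the number strictly below it is at most the number of $k\ge0$ with $(k+\frac12)\pi<\alpha-cN/B$.*

*(iii) For type (d), let $u$ and $v$ be defined by the angles at the edges, as in Section A.4. Then $\pm G_s(u\pm cN/B,\,v\pm cN/B,\,\rho)\ge0$ implies $\pm[\theta_-+\theta_+-(s+1)\pi]\ge0$.*

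*Proof.* By Sturm's theorem we may discard any part of the excess or deficit.

Consider first a forbidden piece $\frac14\le|z|\le\frac12$, traversed inwards, with the perturbation $\pm Nz^{-j}$. Let $\nu$ be the logarithmic derivative of our solution, and $\nu_0$ that of the comparison solution which decays outwards. Both satisfy Riccati equations $\nu'=V-\nu^2$ with $V\asymp B^2$. Hence our solution has no interior zero on the piece, and $\nu,\nu_0\asymp B$ on its inner half. Moreover,

$$(\nu-\nu_0)'=\mp Nz^{-j}-(\nu+\nu_0)(\nu-\nu_0).$$

At the inner end the initial value contributes $O(Be^{-cB})$ to $\nu-\nu_0$, while the source term contributes an amount of size $N/B$. So $\pm(\nu-\nu_0)<0$ there. From that point on, our solution is ahead of the comparison solution in phase for the upper sign, and behind it for the lower sign. For solutions regular at a pole this holds from the start.

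For types (a)–(d), the comparison equation has $\int|\varepsilon|\,d\zeta=O(1/B)$ over the allowed part of $|z|\ge\frac14$. By (A2), the formulas of Sections A.3 and A.4 therefore hold at $|z|=\frac14$ with errors $O(1/B)$ in the angles.

On an allowed piece $\frac14\le|z|\le\frac12$, the perturbation makes $\pm\varepsilon\asymp N/B^2$ over a $\zeta$-interval of length $\asymp B$. Since $d\theta/d\zeta\to1$, the mean of $\sin^2\theta$ tends to $\frac12$. The angle thus gains, or loses, an amount $\asymp N/B$. For large $N$ this outweighs the errors, and (i) and (iii) follow.

For (ii), include $\pm\frac12Nz^{-j}$ in the comparison equation, and use the other half of the perturbation on the forbidden pieces. The comparison problem is still a harmonic or Coulomb well, and its phase integral is $\alpha\pm\pi N/(4B)$. Its levels occur exactly where this integral equals $(k+\frac12)\pi$. Sturm's theorem gives the stated counts. ∎
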